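# A short proof that combinatorial model categories have presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugger proved that every combinatorial model category is Quillen equivalent to a left Bousfield localization of a category of simplicial presheaves. We give a short proof by exhibiting a homotopy inverse to the realization functor, namely the ordinary, set-valued restricted Yoneda functor. The argument uses two Reedy cofibrant replacements, one induction over cells, and filtered colimits. It needs no theory of homotopy colimits and no bound on the size of factorizations.

## 1. Introduction

For a small category $\mathcal C$, let $U\mathcal C$ be the category of simplicial presheaves on $\mathcal C$ with the projective model structure, whose weak equivalences and fibrations are objectwise. For a set $S$ of maps, let $U\mathcal C/S$ be the left Bousfield localization. A *small presentation* of a model category $\mathcal M$ is a left Quillen equivalence $U\mathcal C/S\to\mathcal M$.

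Let $\lambda$ be a regular cardinal. A model category is *$\lambda$-combinatorial* if it is locally $\lambda$-presentable and has generating sets of cofibrations and of trivial cofibrations with $\lambda$-presentable domains and codomains. Every combinatorial model category is $\lambda$-combinatorial for all large enough $\lambda$. The following statement therefore contains Dugger's theorem [D1, Theorem 1.1] that every combinatorial model category has a small presentation.

**Theorem.** *Let $\mathcal M$ be a $\lambda$-combinatorial model category, and let $\mathcal C$ be a skeleton of its full subcategory of $\lambda$-presentable objects. There are a set $S$ of maps in $U\mathcal C$ and a left Quillen equivalence*
$$L\colon U\mathcal C/S\longrightarrow \mathcal M .$$
*An inverse on homotopy categories is induced by the functor*
$$N\colon\mathcal M\to U\mathcal C,\qquad (NX)(c)=\mathcal M(c,X),$$
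*where the set $\mathcal M(c,X)$ is regarded as a discrete simplicial set.*

### Previous work

The simplest earlier proof known to me is Dugger's own. It shows that the derived counit of a Quillen adjunction $U\mathcal C\rightleftarrows\mathcal M$ is invertible. To do so it identifies the source of the counit with a "canonical homotopy colimit" and changes the indexing category several times. For non-simplicial $\mathcal M$, its category of generators consists of cosimplicial resolutions rather than objects of $\mathcal M$.

Raptis and Rosický [RR2] extend the theorem to more general model categories by following Dugger's method. Pavlov's comparison of combinatorial model categories with presentable quasicategories [P] builds on the results of Dugger and of Low [Lo]. The usual proof that a combinatorial model category has a presentable underlying $\infty$-category quotes Dugger's theorem (see [Hin, 1.5.2]), so it gives no shortcut.

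### What is new

The contribution is the proof. We never compute the derived counit, or even evaluate the right adjoint of $L$. Let $Q$ denote cofibrant replacement in $U\mathcal C$. We construct natural maps
$$LQNX\longrightarrow X,\qquad\qquad F\longleftarrow TF\longrightarrow NLF,$$
which show directly that $LQ$ and $N$ become inverse after localization. The main new step is the span on the right. The functor $NL$ does not preserve colimits, but we approximate it by a functor $T$ that does. The required properties then need checking only on representables, where they are immediate.

As a by-product, the generators form a full subcategory of $\mathcal M$ even when $\mathcal M$ is not simplicial, and $\lambda$ never has to be enlarged. Section 5 compares the two proofs.

Several ingredients are borrowed. The construction of $L$ from a cosimplicial resolution comes from [D2], following Dwyer and Kan [DK]. Using filtered colimits to reduce to a set of relations comes from [D1, §3]. The proof of Lemma 1 comes from [RR1]. The idea that the set-valued Yoneda functor becomes homotopically meaningful after localization appears in Toën and Vezzosi [TV, §4.2]. No result of these papers is assumed below.

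## 2. Textbook facts and notation

Besides the model category axioms, we use the following facts.

**(F1) Presentability** [AR, Chapter 1]. In a locally $\lambda$-presentable category, the $\lambda$-presentable objects form a set up to isomorphism. Every object is a $\lambda$-filtered colimit of them. Every morphism is a $\lambda$-filtered colimit, in the arrow category, of morphisms between them. Presheaf categories are locally $\lambda$-presentable for every regular $\lambda$.

**(F2) The small object argument** [Ho, 2.1.14]. Applied for $\lambda$ steps to a set of maps between $\lambda$-presentable objects, it gives a functorial factorization that preserves $\lambda$-filtered colimits. The last property holds because the set of commutative squares from a generating map to $f$ commutes with such colimits in $f$, and the rest of the construction consists of colimits.

**(F3) Brown's lemma** [Ho, 1.1.12]. Any functor between model categories that sends trivial cofibrations to weak equivalences preserves weak equivalences between cofibrant objects.

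**(F4) Gluing** [Ho, 5.1.6, 5.2.6]. An objectwise weak equivalence between diagrams of cofibrant objects induces a weak equivalence on colimits in each of these cases:

- the diagrams are discrete;
- they are spans whose right-hand legs are cofibrations;
- they are sequences $X_0\to X_1\to\cdots$ of cofibrations.

**(F5) Diagrams** [Hi, 11.6.1], [Ho, 5.2.5]. Let $\mathcal N$ be cofibrantly generated. For small $I$, the category $\mathcal N^I$ has a projective model structure, for which $\operatorname{colim}$ is left Quillen. Every cosimplicial object $A$ of $\mathcal N$ has a functorial Reedy cofibrant replacement. This is a degreewise weak equivalence $A'\to A$ such that all latching maps of $A'$ are cofibrations.

**(F6) Localization** [Hi, 4.1.1, 3.3.18]. The model category $U\mathcal C/S$ exists and is cofibrantly generated. It has the same cofibrations as $U\mathcal C$. Its weak equivalences, called *$S$-equivalences*, include $S$ and the objectwise weak equivalences. A left Quillen functor on $U\mathcal C$ whose derived functor inverts $S$ is also left Quillen on $U\mathcal C/S$.

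**(F7) Quillen equivalences** [Ho, 1.2.3, 1.3.13]. The inclusion $\mathcal M_{\mathrm{cof}}\subset\mathcal M$ of the cofibrant objects induces an equivalence of homotopy categories. A left Quillen functor is a Quillen equivalence if and only if its derived functor is an equivalence.

### Notation

Fix $\mathcal M,\lambda,\mathcal C,N$ as in the Theorem, and put $\mathcal P=U\mathcal C$. The functor $N$ preserves $\lambda$-filtered colimits, because the objects of $\mathcal C$ are $\lambda$-presentable.

The category $\mathcal P$ is the category of presheaves of sets on $\mathcal C\times\Delta$. Its representables are the cofibrant objects
$$[c,n]=Nc\times\Delta^n .$$
Every $F\in\mathcal P$ is canonically the colimit of the representables mapping to it. Every functor from $\mathcal C\times\Delta$ to a cocomplete category extends to a colimit-preserving functor on $\mathcal P$, and this extension has a right adjoint.

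The generating cofibrations and generating trivial cofibrations of $\mathcal P$ are, respectively,
$$Nc\times\partial\Delta^n\to[c,n]\qquad\text{and}\qquad Nc\times\Lambda^n_i\to[c,n].$$
These are maps between finitely presentable objects. Let $q_F\colon QF\to F$ be the cofibrant replacement given by $\omega$ steps of the small object argument. By (F2), $Q$ preserves filtered colimits.

Call a functor from $\mathcal P$ to a model category **cellular** if it preserves colimits and cofibrations. Such a functor preserves cofibrant objects.

## 3. Three lemmas

**Lemma 1.** *In $\mathcal M$, and in $\mathcal P/S$ for any set $S$, weak equivalences are closed under $\lambda$-filtered colimits.*

*Proof* (as in [RR1, Proposition 4.1]). Both model categories have generating cofibrations between $\lambda$-presentable objects. Factor an objectwise weak equivalence of $\lambda$-filtered diagrams as a projective trivial cofibration followed by an objectwise trivial fibration. The colimit of the first map is a trivial cofibration by (F5). The colimit of the second is a trivial fibration, because any lifting problem against a generating cofibration factors through some stage of the diagram. ∎

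**Lemma 2.** *Let $\mathcal N$ be a cofibrantly generated model category and $H\colon\mathcal C\times\Delta\to\mathcal N$ any functor. There are a cellular functor $G\colon\mathcal P\to\mathcal N$ and weak equivalences $G[c,n]\to H(c,n)$, natural in $(c,n)$.*

*Proof.* Let $H'(c,-)\to H(c,-)$ be the functorial Reedy cofibrant replacement, and let $G$ be the colimit-preserving extension of $H'$. Since $\partial\Delta^n$ is the colimit of the proper faces of $\Delta^n$, the functor $G$ sends $Nc\times\partial\Delta^n\to[c,n]$ to the $n$th latching map of $H'(c,-)$. This map is a cofibration, so $G$ preserves all cofibrations. ∎

**Lemma 3.** *Let $\tau$ be a natural transformation between cellular functors $\mathcal P\to\mathcal M$. If $\tau$ is a weak equivalence at every $[c,n]$, then it is a weak equivalence at every cofibrant object.*

*Proof.* Call $F$ *good* if it is cofibrant and $\tau_F$ is a weak equivalence. By (F4), good objects are closed under coproducts, pushouts of spans with one leg a cofibration, and colimits of sequences of cofibrations.

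Induction over skeleta shows that $Nc\times K$ is good for every finite-dimensional simplicial set $K$. In particular, the generating cofibrations have good domains and codomains. Hence $QF$ is good for every $F$, since it is built from $\varnothing$ by a sequence of pushouts of coproducts of these maps. A cofibrant $F$ is a retract of $QF$, so it is good too. ∎

## 4. Proof of the Theorem

### Step 1. The functor $L$

Apply Lemma 2 to $H(c,n)=c$. This gives a cellular functor $L\colon\mathcal P\to\mathcal M$ and natural weak equivalences
$$p\colon L[c,n]\to c .$$

The functor $L$ is left Quillen. This is standard, but here is the argument. Fix $c$ and put $G(K)=L(Nc\times K)$. The functor $G$ preserves colimits and cofibrations. By two-out-of-three applied to $p$, it sends every map $\Delta^m\to\Delta^n$ to a weak equivalence.

Let $B\subset\Delta^n$ be a union of $k$ codimension-one faces, with $1\le k\le n$. We show by induction on $k$ that the cofibration $G(B)\to G(\Delta^n)$ is trivial. The case $k=1$ was just noted. For $k>1$, write $B=B'\cup\sigma$, where $B'$ is the union of $k-1$ of the faces and $\sigma$ is the remaining one. Then $B'\cap\sigma$ is a union of $k-1$ codimension-one faces of $\sigma\cong\Delta^{n-1}$. By induction, $G(B')\to G(B)$ is a pushout of a trivial cofibration, and $G(B')\to G(\Delta^n)$ is a weak equivalence. Two-out-of-three completes the induction. The case $k=n$ covers the horns, so $L$ is left Quillen.

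Call a map $u$ of $\mathcal P$ an **$L$-equivalence** if $LQu$ is a weak equivalence. These maps satisfy two-out-of-three, and by (F3) they include the objectwise weak equivalences. Also by (F3), $Lq_F$ is a weak equivalence when $F$ is cofibrant. Therefore:

**(a)** *A map $u$ between cofibrant objects is an $L$-equivalence if and only if $Lu$ is a weak equivalence.*

### Step 2. The composite $LQN$

By the Yoneda lemma, a map $[c,n]\to NX$ is the same as a map $x\colon c\to X$. The composites $x\circ p\colon L[c,n]\to X$ are compatible, so they define a natural map
$$\varepsilon_X\colon\ LNX=\operatorname*{colim}_{[c,n]\to NX}L[c,n]\longrightarrow X .$$
We claim that
$$e_X=\varepsilon_X\circ Lq_{NX}\colon\ LQNX\longrightarrow X$$
is a weak equivalence for every $X\in\mathcal M$.

If $X=c$ lies in $\mathcal C$, then $Nc=[c,0]$ is cofibrant and $\varepsilon_c=p$, so both factors are weak equivalences. Every $X$ is a $\lambda$-filtered colimit of objects of $\mathcal C$, and $L$, $Q$ and $N$ preserve such colimits. Lemma 1 proves the claim.

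Naturality of $e$ now gives:

**(b)** *$N$ sends weak equivalences to $L$-equivalences.*

For any $u\colon F\to NX$ we have $e_X\circ LQu=\varepsilon_X\circ Lu\circ Lq_F$. Hence:

**(c)** *If $F$ is cofibrant, a map $u\colon F\to NX$ is an $L$-equivalence if and only if $\varepsilon_X\circ Lu\colon LF\to X$ is a weak equivalence.*

### Step 3. The composite $NL$

Apply Lemma 2 again, now with $\mathcal N=\mathcal P$ and $H(c,n)=N(L[c,n])\times\Delta^n$. This gives a cellular functor $T\colon\mathcal P\to\mathcal P$ and natural objectwise weak equivalences
$$t\colon T[c,n]\to N(L[c,n])\times\Delta^n .$$
Compose $t$ with the two maps
$$[c,n]=Nc\times\Delta^n\ \xleftarrow{\ Np\times1\ }\ N(L[c,n])\times\Delta^n\ \xrightarrow{\ \mathrm{pr}\ }\ N(L[c,n])$$
to obtain maps
$$[c,n]\ \xleftarrow{\ \alpha\ }\ T[c,n]\ \xrightarrow{\ \beta\ }\ NL[c,n],$$
natural in $(c,n)$. Both are $L$-equivalences. Indeed, $t$ and all projections $F\times\Delta^n\to F$ are objectwise weak equivalences, and $Np$ is an $L$-equivalence by (b).

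Since $TF=\operatorname{colim}_{x\colon[c,n]\to F}T[c,n]$, these maps extend to natural transformations
$$F\ \xleftarrow{\ \alpha_F\ }\ TF\ \xrightarrow{\ \beta_F\ }\ NLF .$$
On the term indexed by $x$ they are $x\circ\alpha$ and $NL(x)\circ\beta$. This does not require $NL$ to preserve colimits.

Now consider the two natural transformations
$$L\alpha_F\colon LTF\to LF\qquad\text{and}\qquad \varepsilon_{LF}\circ L\beta_F\colon LTF\to LF .$$
Both go between the *cellular* functors $LT$ and $L$. By (a) and (c), both are weak equivalences when $F=[c,n]$. By Lemma 3, both are weak equivalences for all cofibrant $F$. For such $F$ the object $TF$ is cofibrant, so (a) and (c), read in the other direction, give:

**(d)** *For cofibrant $F$, the maps $\alpha_F$ and $\beta_F$ are $L$-equivalences.*

### Step 4. The relations

Use (F2) to factor each map $f\colon X\to Y$ of $\mathcal M$ as a trivial cofibration $j_f\colon X\to E_f$ followed by a fibration, so that $f\mapsto j_f$ preserves $\lambda$-filtered colimits. Let $S$ be the set consisting of:

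- the maps $Nj_g$, for $g$ a morphism of $\mathcal C$;
- the maps $\alpha_{QF}$ and $\beta_{QF}$, for $F$ in a set of representatives of the $\lambda$-presentable objects of $\mathcal P$.

By (b) and (d), all these maps are $L$-equivalences. So $L\colon\mathcal P/S\to\mathcal M$ is left Quillen by (F6).

The functors $N$, $Q$, $T$, $L$ and $f\mapsto j_f$ preserve $\lambda$-filtered colimits. By (F1), for *arbitrary* $f$ and $F$, the maps $Nj_f$, $\alpha_{QF}$ and $\beta_{QF}$ are therefore $\lambda$-filtered colimits of maps in $S$. By Lemma 1 they are $S$-equivalences.

A trivial cofibration $f\colon X\to Y$ lifts against $E_f\to Y$, so it is a retract of $j_f$. Hence $N$ sends trivial cofibrations to $S$-equivalences. By (F3), both functors
$$LQ\colon\mathcal P/S\to\mathcal M_{\mathrm{cof}},\qquad N\colon\mathcal M_{\mathrm{cof}}\to\mathcal P/S$$
preserve weak equivalences. The natural weak equivalences
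$$LQNX\xrightarrow{\ e_X\ }X,\qquad\qquad F\xleftarrow{\ q_F\ }QF\xleftarrow{\ \alpha_{QF}\ }TQF\xrightarrow{\ \beta_{QF}\ }NLQF$$
show that they induce mutually inverse equivalences of homotopy categories. By (F7), $L\colon\mathcal P/S\to\mathcal M$ is a Quillen equivalence.

Finally, an equivalence of categories reflects isomorphisms, so the $S$-equivalences are exactly the $L$-equivalences. By (b), $N$ therefore preserves weak equivalences on all of $\mathcal M$, and $e$ shows that it induces the inverse there as well. ∎

## 5. Comparison with the original proof

Both proofs construct $L$ from a cosimplicial resolution, and both use Lemma 1 together with factorizations that preserve filtered colimits. The following parts of [D1], numbered as in the arXiv version, are no longer needed:

1. Homotopically surjective maps, canonical homotopy colimits, and the identification of the latter with derived realizations, which rests on the explicit cofibrant replacements of [D2] (§§3–4).
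2. The passage to a category of cosimplicial resolutions as generators, and the simplicial action on cosimplicial objects (§6).
3. The criterion for comparing homotopy colimits over different indexing categories, and its three applications (Appendix, §4, §6).
4. The comparison of naive and canonical homotopy colimits through the Bousfield–Kan map (§8).
5. The theorem that factorizations preserve $\mu$-presentable objects for suitable large $\mu$ (Proposition 7.2).

The work of items 1–4 is done here by Steps 2 and 3 and the cell induction of Lemma 3. Item 5 is unnecessary because $N$ is defined on all of $\mathcal M$, so the objects $L[c,n]$ and $E_g$ need not lie in $\mathcal C$.

Dugger's Corollary 1.2 says that $\mathcal M$ is Quillen equivalent to a simplicial, left proper model category in which every object is cofibrant. Its deduction in [D1, §3] uses only the existence of a small presentation, so it carries over unchanged.

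## References

- **[AR]** J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.
- **[D1]** D. Dugger, Combinatorial model categories have presentations, *Adv. Math.* 164 (2001), 177–201. arXiv:math/0007068.
- **[D2]** D. Dugger, Universal homotopy theories, *Adv. Math.* 164 (2001), 144–176. arXiv:math/0007070.
- **[DK]** W. G. Dwyer and D. M. Kan, Function complexes in homotopical algebra, *Topology* 19 (1980), 427–440.
- **[Hi]** P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, American Mathematical Society, 2003.
- **[Hin]** V. Hinich, Dwyer–Kan localization revisited. arXiv:1311.4128.
- **[Ho]** M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, American Mathematical Society, 1999.
- **[Lo]** Z. L. Low, The heart of a combinatorial model category. arXiv:1402.6659.
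- **[P]** D. Pavlov, Combinatorial model categories are equivalent to presentable quasicategories. arXiv:2110.04679.
- **[RR1]** G. Raptis and J. Rosický, The accessibility rank of weak equivalences. arXiv:1403.3042.
- **[RR2]** G. Raptis and J. Rosický, Small presentations of model categories and Vopěnka's principle. arXiv:1703.08094.
- **[TV]** B. Toën and G. Vezzosi, Homotopical algebraic geometry I: Topos theory. arXiv:math/0207028.
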